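# The clique window and the neighborliness thresholds of random 0/1 polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babecki, Elling and Ferber located the threshold for the graph of a random 0/1 polytope in dimension $n$ to be a clique, up to a factor $e^{o(n)}$. We determine the asymptotic probability of this event at every density, and prove a Poisson law for the number of non-edges in the critical window. Being a clique means being 2-neighborly. For every fixed $k\ge3$ we also determine the threshold for $k$-neighborliness, explicitly and up to a constant factor.

## 1. Introduction

Identify the cube with $\{-1,1\}^n$. Let $Q$ contain each vertex independently with probability $p$, and put $N=p2^n$. The polytope $\operatorname{conv}Q$ is *$k$-neighborly* if every set of at most $k$ vertices is the vertex set of a face. Equivalently, there are no disjoint $S,T\subseteq Q$ with $|S|\le k$ and $\operatorname{conv}S\cap\operatorname{conv}T\ne\emptyset$. This property passes to subsets of $Q$.

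### Previous results

Bondarenko and Brodskii [BB] proved that the graph is a clique with high probability (whp) if $N=O(2^{n/6})$. Babecki, Elling and Ferber [BEF] found the exponent. Let $\delta\approx0.8295$ solve $H(\delta)=2\delta-1$, where $H$ is binary entropy. Whp the graph is a clique if $p\le2^{-(\delta+\varepsilon)n}$, and is not a clique if $p\ge2^{-(\delta-\varepsilon)n}$. I know of no sharper result. The later papers [FKSS, GT, CDLS] concern edge expansion.

For $k\ge3$, Mendelson, Pajor and Tomczak-Jaegermann [MPT] give $k$-neighborliness when $N\le e^{cn/k}$, for an unspecified absolute $c>0$. Kaibel [K] found the exponent at which *most* $k$-sets stop being faces, which gives an upper bound. For $k=3$ this bound is about $2^{0.311n}$, whereas the threshold turns out to be about $2^{0.101n}$. To my knowledge the correct exponent was not known for any $k\ge3$.

### New results

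For $|t|\le1$ let
$$I(t)=\tfrac{1+t}2\ln(1+t)+\tfrac{1-t}2\ln(1-t)=\sup_\theta(\theta t-\ln\cosh\theta)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)} .$$
Let $\xi_1,\xi_2,\dots$ be independent uniform signs. Fix $k\ge2$, put $\bar\xi=(\xi_1+\dots+\xi_k)/k$, and define
$$M(s)=\mathbb E e^{-sI(\bar\xi)},\qquad \Lambda(s)=-\ln M(s),\qquad c_k=\max_{s>0}\frac{\Lambda(s)}{k+s}.$$
We will see that the maximum is attained at a unique point $s_k$. Set
$$N_k=n^{\gamma_k}e^{c_kn},\qquad \gamma_2=\frac{2s_2+1}{2(2+s_2)},\qquad \gamma_k=\frac{3s_k+1}{2(k+s_k)}\quad(k\ge3).$$
The corresponding density is $p=n^{\gamma_k}2^{-\delta_kn}$, where $\delta_k=1-c_k/\ln2$.

| $k$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $s_k$ | 2.28 | 4.33 | 6.25 | 8.09 |
| $\delta_k$ | 0.8295 | 0.8992 | 0.9275 | 0.9431 |
| $\gamma_k$ | 0.650 | 0.954 | 0.963 | 0.965 |

**Theorem 1.** Let
$$\lambda=2^{n-1}p^2\sum_{n/2\le d\le n}\binom nd\,\mathbb P\big(\mathrm{Po}(p2^{d-1})\ge d\big).$$
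Uniformly in $p\in[0,1]$,
$$\mathbb P(\text{the graph of }\operatorname{conv}Q\text{ is a clique})=e^{-\lambda}+o(1).$$
If $N=tN_2$ with $t$ in a compact subset of $(0,\infty)$, then the number of non-edges is within $o(1)$ of $\mathrm{Po}(\lambda)$ in total variation. In that case $ct^{2+s_2}\le\lambda\le Ct^{2+s_2}$ for large $n$, with absolute constants $c,C>0$.

**Theorem 2.** For each $k\ge3$ there are $c,C>0$ such that, for every fixed $t>0$ and $N=tN_k$,
$$\frac{ct^{k+s_k}}{1+ct^{k+s_k}}-o(1)\le\mathbb P(\operatorname{conv}Q\text{ is not }k\text{-neighborly})\le Ct^{k+s_k}+o(1).$$

By monotonicity, for every fixed $k\ge2$ **the polytope is $k$-neighborly whp if and only if $N=o(N_k)$, and whp it is not $k$-neighborly if $N/N_k\to\infty$.**

Section 7 shows that $s_k<2k$, and the central limit theorem gives $\Lambda(xk)\to\frac12\ln(1+x)$ as $k\to\infty$. Hence $c_k\sim1/(2ek)$. This agrees with the constant $2e$ of Donoho and Tanner [DT] for Gaussian polytopes.

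### Conventions and preliminaries

Constants $c,C>0$ depend only on $k$ and may change between occurrences. For a vector $b$, write $I(b)=\sum_iI(b_i)$. The use of this function to measure depth in the cube goes back to Dyer, Füredi and McDiarmid [DFM].

For a tuple $z=(z_1,\dots,z_j)$ of vertices, write $a\cdot z=\sum a_iz_i$. Its *columns* are the $n$ vectors $(z_1(i),\dots,z_j(i))$. Tuples from $Q$ always have distinct entries.

The derivative of $\Lambda(s)/(k+s)$ has the sign of
$$\chi(s)=(k+s)\Lambda'(s)-\Lambda(s).$$
Since $\Lambda$ is strictly concave, $\chi$ is strictly decreasing. Also $\chi(0)>0$. So $s_k$ is the zero of $\chi$, whose existence is checked in Sections 2 and 7. It satisfies
$$\Lambda'(s_k)=c_k,\qquad e^{(k+s_k)c_k}M(s_k)=1. \tag{1}$$

**Lemma 3.** Let $r$ be fixed, $N\ge1$, and $N^r2^{-n}\to0$. Whp every tuple $z$ of at most $r$ points of $Q$ satisfies $\|a\|_\infty\le\|a\cdot z\|_\infty$ for all $a$. In particular, these points are linearly independent.

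*Proof.* The expected number of $j$-tuples whose columns take at most $2^{j-1}$ values is $O(N^j2^{-n})$. Any other $j$-tuple has, for each $i$, two columns differing only in position $i$. The corresponding coordinates of $a\cdot z$ differ by $2|a_i|$. ∎

## 2. Proof of Theorem 1

For $k=2$ we have $M(s)=(1+2^{-s})/2$. Substituting $\delta=1/(1+2^{-s})$ turns $\chi(s)=0$ into $H(\delta)=2\delta-1$. Thus $s=s_2\in(2,3)$ and $c_2=(1-\delta)\ln2$.

Let $N=tN_2$. The expected number of pairs in $Q$ at Hamming distance $d$ is $n_d=2^{n-1}p^2\binom nd$. Put $m_d=p2^d$. By (1),
$$n_dm_d^s=\tfrac12t^{2+s}n^{s+1/2}\,\mathbb P(\mathrm{Bin}(n,\delta)=d). \tag{2}$$

**One pair.** Let $q_d$ be the probability that a pair $x,y$ at distance $d\ge n/2$ is a non-edge, given $x,y\in Q$. Let $K_d\sim\mathrm{Po}(m_d/2)$. We claim that
$$q_d=2\,\mathbb P(K_d-d\in\{0,2,4,\dots\})+O(e^{-cn}). \tag{3}$$

We follow the method of Füredi [F] and Kaibel–Remshagen [KR]. Identify the subcube spanned by $x,y$ with $\{\pm1\}^d$, so that $x,y=\pm\mathbf 1$. The pair is an edge exactly when $0$ is outside the convex hull of the images in $\mathbb R^d/\mathbb R\mathbf 1$ of the other points of $Q$ in this subcube. With total variation error $O(p+p^22^d)=O(e^{-cn})$, these points can be replaced by $\mathrm{Po}(m_d)$ independent uniform vertices.

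Winder's formula [W] states that, for any vectors $v_1,\dots,v_m$,
$$\#\{\epsilon\in\{\pm1\}^m:0\notin\operatorname{conv}(\epsilon_iv_i)\}=\sum_{A\subseteq[m]}(-1)^{|A|-\operatorname{rank}(v_i:\,i\in A)} .$$
By sign symmetry and Poisson thinning, $1-q_d=\mathbb E(-1)^{K_d-R}+O(e^{-cn})$, where $R$ is the rank of $K_d$ independent projected vertices.

A uniform $d\times d$ sign matrix is singular with probability $O(e^{-cd})$ [KKS]. Fixing its first row to be $\mathbf 1$ does not change this probability. So $R=\min(K_d,d-1)$ except with probability $O(e^{-cn})$, which proves (3).

The Poisson law is unimodal, and $\mathbb P(K_d=j)\le j^{-1/2}$ for $j\ge1$. Hence (3) also gives
$$q_d=\mathbb P(K_d\ge d)+O(n^{-1/2}). \tag{4}$$

**Discarding most distances.** Let $d_*$ be the least integer with $m_{d_*}\ge2\delta n$. Then $d_*=\delta n+O(\log n)$. Call a pair *long* if its distance lies in $[d_*-1,\,0.9n]$. By (2),
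$$\sum_{d\ge d_*-1}n_d\le Ct^{2+s},\qquad n_{d_*+1}\ge ct^{2+s},\qquad\sum_{d>0.9n}n_d=o(1). \tag{5}$$
Also $\mathbb P(K_{d_*+1}\ge d_*+1)\to1$.

Fix a small $\varepsilon\in(0,0.1)$. If $d_*-\varepsilon n\le d\le d_*-2$, then $\mathbb EK_d<\delta n/2$. So $\mathbb P(K_d\ge d)$ and $q_d$ are $O(e^{-cn})$, with $c$ independent of $\varepsilon$. By (2), $n_d\le n^{O(1)}2^{s\varepsilon n}$. For small $\varepsilon$, this range contributes $o(1)$ both to $\lambda$ and to the expected number of non-edges.

Lemma 3 applies with $r=4$. So whp the subcube of every non-edge contains at least three further points of $Q$. Since $s<3$, (2) gives
$$\sum_{d<d_*-\varepsilon n}n_dm_d^3\le n^{O(1)}2^{-(3-s)\varepsilon n}=o(1).$$
This sum also bounds the contribution of these distances to $\lambda$.

Thus whp all non-edges are long. By (4) and (5), the expected number of long non-edges is $\lambda+o(1)$, and the stated bounds on $\lambda$ hold.

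**Poisson approximation.** The event that a long pair lies in $Q$ and is a non-edge depends only on its subcube. Call two long pairs neighbors if their subcubes meet. The Chen–Stein bound [AGG] gives total variation error at most $2(b_1+b_2)$. Here $b_1$ sums the products of the probabilities of neighboring events, and $b_2$ sums the joint probabilities of distinct neighboring events.

Take two independent uniform pairs of given long distances. Their sets of fixed coordinates $F,F'$ are independent uniform sets of sizes at least $0.1n$. The subcubes meet with probability $\mathbb E2^{-|F\cap F'|}=o(1)$. By (5), $b_1=o(1)$, and vertex-disjoint pairs contribute $o(1)$ to $b_2$. Pairs sharing a vertex contribute $O(1/N)$.

This proves the Poisson law. The clique probability and $e^{-\lambda}$ are both nonincreasing in $p$. Letting $t\to0$ and $t\to\infty$ therefore gives uniformity in $p$. ∎

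## 3. Two extremal inequalities

From now on $k\ge3$. Neighborliness fails through a relation $\sum_{i\le k}\alpha_ix_i=\sum_j\beta_jy_j$ between convex combinations. The inequalities of this section will show that the first such relations to appear have nearly equal $\alpha_i$ and no large $\beta_j$.

Put
$$\Lambda_*(\sigma)=\frac12+\frac1{4\sigma-3}.$$
Call $\sigma$ *admissible* if $\sigma>4$ and $\Lambda(\sigma)<\Lambda_*(\sigma)$. This is an open condition.

**Lemma 4.** For every $k\ge3$, the zero $s_k$ exists and is admissible.

The proof is a computation, given in Section 7.

**Lemma 5.** Let $F$ be even, continuous and nonincreasing in $|x|$ on $[-L,L]$ or on $\mathbb R$. Suppose that in the interior $F$ is $C^2$ and $F''\le\omega^2(\ell-F)$, where $\omega>0$. Let $R$ be a symmetric, finitely supported random variable, and put $g(u)=\mathbb EF(R+u)$ where this is defined. If $0\le u'<u$ and $g(u)>\ell$, then $g(u')>g(u)$.

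*Proof.* Put $G=g-\ell$ and $u_*=\pi/(2\omega)$. The function $G$ is even and satisfies $G''+\omega^2G\le0$. So $G'\cos\omega x+\omega G\sin\omega x$ starts at $0$ and is nonincreasing on $[0,\min(u,u_*))$. Hence $G(x)/\cos\omega x$ is nonincreasing there. This proves the claim if $u<u_*$.

The same argument shows that $G(u_*)\le0$ whenever it is defined. Taking $R$ uniform on $\{\pm r\}$, we see that the average of $F$ at the endpoints of any interval of length $2u_*$ is at most $\ell$. A longer interval can be shrunk to this length without increasing the absolute value of either endpoint. So $g(u)\le\ell$ whenever $u\ge u_*$. ∎

Let $J(t)=(\cosh(\sqrt2\,t)-1)/2$. Comparing power series shows that $J(t)\ge t^2/2$ on $\mathbb R$, that $J\le I$ on $[-1,1]$, and that $mJ(x/\sqrt m)$ is nonincreasing in $m>0$.

**Lemma 6.** Let $\sigma>4$ and $m_0=\sigma-1$. The hypothesis of Lemma 5 holds with $\ell=e^{-\Lambda_*(\sigma)}$ for each of
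$$f(t)=e^{-\sigma I(t)}\ \text{ on }[-1,1],\qquad F(x)=e^{-m_0J(x/\sqrt{m_0})}\ \text{ on }\mathbb R .$$

*Proof.* Write the function as $1/E$ and its second derivative as $U/E$, and regard $U$ as a function of $E\ge1$. It suffices to find $K>0$ and $E_0\ge e^{\Lambda_*(\sigma)}$ with $U\le K(E-E_0)$. Indeed, then $U/E\le KE_0(\ell-1/E)$.

*The function $f$.* Put $t=\tanh\theta$ with $\theta\ge0$, and $q=\sinh(2\theta)/(2\theta)$. Then
$$U=\sigma(\sigma\theta^2-\cosh^2\theta),\qquad \frac{dU}{dE}=\frac{2(\sigma-q)\cosh^2\theta}{E}.$$
We have $q'/q=\tanh\theta+\coth\theta-1/\theta>\tanh\theta$. So wherever $q<\sigma$,
$$\frac d{d\theta}\ln\frac{dU}{dE}=-\frac{q'}{\sigma-q}+\Big(2-\frac\sigma q\Big)\tanh\theta\le\Big(1-\frac q{\sigma-q}-\frac{\sigma-q}q\Big)\tanh\theta\le0 .$$
Thus $U$ is concave in $E$ while it increases, and afterwards it decreases.

On $0\le\theta\le1$, $U$ increases and changes sign, say at $\theta_0$. Its tangent there gives $U\le K(E-E_0)$. Since $\sigma\theta_0^2=\cosh^2\theta_0\ge1+\theta_0^2$, we have $\theta_0^2\ge1/(\sigma-1)$. Moreover,
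$$I(\tanh\theta)\ge(\theta^2/2+\theta^4/4)\operatorname{sech}^2\theta,$$
because the difference has derivative $\theta^2\operatorname{sech}^2\theta\,[(1+\theta^2/2)\tanh\theta-\theta]\ge0$. Hence $\ln E_0\ge\frac12+\theta_0^2/4\ge\Lambda_*(\sigma)$.

*The function $F$.* With $V=\ln E$, direct differentiation gives
$$U=2V^2/m_0+(2-2/m_0)V-1,\qquad dU/dE=(4V/m_0+2-2/m_0)e^{-V}.$$
The last expression is positive, and it is decreasing because $m_0>3$. Take the tangent at the zero of $U$. There
$$V=\tfrac12+\tfrac12\Big(\sqrt{m_0^2+1}-m_0\Big)\ge\tfrac12+\tfrac1{4m_0+1}=\Lambda_*(\sigma).\qquad∎$$

Let $\Delta$ be the simplex of probability vectors in $\mathbb R^k$, and let $\bar\alpha=(1/k,\dots,1/k)$.

**Proposition 7.** If $\sigma$ is admissible, there is $c=c(k,\sigma)>0$ such that for all $\alpha\in\Delta$,
$$\Psi_\sigma(\alpha):=\mathbb Ee^{-\sigma I(\alpha\cdot\xi)}\le M(\sigma)\,e^{-c\|\alpha-\bar\alpha\|_2^2}.$$

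*Proof.* Let $\alpha$ maximize $\Psi_\sigma$. By admissibility, $\Psi_\sigma(\alpha)\ge M(\sigma)>\ell$. For $i\ne j$, put $g(u)=\mathbb Ef(u+\sum_{l\ne i,j}\alpha_l\xi_l)$. Then
$$\Psi_\sigma(\alpha)=\tfrac12g(\alpha_i+\alpha_j)+\tfrac12g(|\alpha_i-\alpha_j|).$$
One of these two values of $g$ exceeds $\ell$, so Lemma 5 gives $g(|\alpha_i-\alpha_j|)>\ell$. If $\alpha_i\ne\alpha_j$, Lemma 5 shows that replacing both by their average strictly increases $\Psi_\sigma$. So $\bar\alpha$ is the unique maximizer.

On $\Delta$, the function $\Psi_\sigma$ is smooth near $\bar\alpha$. By symmetry, its Hessian at $\bar\alpha$ is a multiple of the identity on the tangent space. In the direction $e_i-e_j$ the second derivative is $2g''(0)\le2\omega^2(\ell-g(0))<0$. Compactness completes the proof. ∎

**Proposition 8.** On the admissible set there is a continuous function $M^*$, with $\frac12<M^*<M$, that has the following property. If $0<m\le\sigma-1$ and a real vector $a$ satisfies
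$$\sum_{i\le k}|a_i|\ge\sigma/m,\qquad|a_{k+1}|\ge1/m, \tag{6}$$
then $\mathbb Ee^{-mJ(a\cdot\xi)}\le M^*(\sigma)$.

*Proof.* We may assume that all $a_i\ge0$. Let $\alpha\in\Delta$ be proportional to $(a_1,\dots,a_k)$. Put
$$Z=\alpha\cdot\xi,\qquad T=\sqrt m\,a\cdot\xi,\qquad T_0=(\sigma Z+\xi_{k+1})/\sqrt{m_0}.$$
Each coefficient of $T$ is at least the corresponding coefficient of $T_0$. Lowering them one at a time and using Lemmas 5 and 6 gives
$$\mathbb Ee^{-mJ(a\cdot\xi)}\le\mathbb EF(T)\le\max\{\ell,\mathbb EF(T_0)\}\le\max\{\ell,\mathbb Ee^{-T_0^2/2}\}.$$

Put $v=\sigma Z^2/2$ and $\Gamma=\mathbb Ee^{-v}$. Average over $\xi_{k+1}$, use $\cosh x\le e^{x^2/2}$, and apply Jensen's inequality. This gives
$$\mathbb Ee^{-T_0^2/2}\le e^{-1/(2m_0)}\,\mathbb Ee^{-(1-m_0^{-2})v}\le e^{-1/(2m_0)}\,\Gamma^{1-m_0^{-2}}.$$

Since $I(t)\le t^2/2+t^4/5$ and $v^2\le\frac23(e^v-1)$,
$$e^{-v}-e^{-\sigma I(Z)}\le\frac{4v^2}{5\sigma}e^{-v}\le\frac8{15\sigma}(1-e^{-v}).$$
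Write $M=M(\sigma)$. Proposition 7 gives $\Gamma-M\le\frac8{15\sigma}(1-\Gamma)$. As $M>\ell>0.56$, it follows that $\Gamma\le Me^{0.42/\sigma}$. Also $-\ln M<0.58$. Therefore
$$\mathbb Ee^{-T_0^2/2}\le M\exp\frac{-m_0/2+0.42(m_0-1)+0.58}{m_0^2}=M\exp\frac{0.16-0.08m_0}{m_0^2}.$$
The right side is less than $M$. Take $M^*(\sigma)$ to be the larger of it and $\ell$. ∎

## 4. When does the polytope contain a given point?

Call a point *$m$-flat* if it is a convex combination of distinct points of $Q$ with all weights at most $1/m$. Call two points *close* if their $\ell_\infty$-distance is at most $n^{-2}$.

**Lemma 9.** For $b\in[-1,1]^n$ and $m>0$, the probability that $b$ is close to an $m$-flat point is at most $2(e^2Ne^{-I(b)})^m$.

*Proof.* Let $\theta_i$ be $\operatorname{artanh}b_i$ truncated to $[-n,n]$. Then $\theta_ib_i-\ln\cosh\theta_i\ge I(b_i)-e^{-2n}$. With $h(y)=\langle\theta,y-b\rangle+1$, it follows that
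$$A:=\mathbb E\sum_{y\in Q}e^{h(y)}\le e^2Ne^{-I(b)}.$$
Let $H_i$ be the sum of the $i$ largest values of $h$ on $Q$, with $H_i=-\infty$ if $|Q|<i$. Then $\mathbb Ee^{H_i}\le A^i$.

Write $m=j+\tau$ with $j=\lfloor m\rfloor$. The affine function $h$ is nonnegative at points close to $b$. If such a point is $m$-flat, then $(1-\tau)H_j+\tau H_{j+1}\ge0$, where the second term is omitted if $\tau=0$. So $H_i\ge(i-m)\ln A$ for $i=j$ or $i=j+1$. By Markov's inequality, each of these events has probability at most $A^m$. ∎

The next two lemmas show that, for the points we need, the critical scale is $Ne^{-I(b)}\asymp n^{3/2}$.

**Lemma 10.** For each $\kappa>0$ there is $\varepsilon=\varepsilon(k,\kappa)>0$ such that the following holds for large $n$ and $p\le\frac12$. Suppose that:

- each $|b_i|$ is either $1$ or at most $1-1/k$;
- at least $\kappa n$ coordinates $b_i$ lie in $[1/6,\,1-1/k]$;
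- $Ne^{-I(b)}\le\varepsilon n^{3/2}$.

Let $C_b$ be the subcube on which $y_i=b_i$ whenever $|b_i|=1$. Then $b$ is close to a point of $\operatorname{conv}(Q\cap C_b)$ with probability at most $\exp(-n^{1/4}/2)$.

*Proof.* Constants here may also depend on $\kappa$. We choose a small $\eta>0$, and then a much smaller $\varepsilon$.

*A dominating process.* Let $\mathbb P_b$ be the product measure on $C_b$ with mean $b$. Put $h(y)=\sum_{|b_i|<1}(y_i-b_i)\operatorname{artanh}b_i$. Then
$$2^{-n}=e^{-I(b)-h(y)}\,\mathbb P_b(y)\qquad(y\in C_b).$$
Choose disjoint sets $A,B$, each consisting of $\lfloor\kappa n/2\rfloor$ coordinates with $b_i\in[1/6,1-1/k]$. Give $y$ the *label* $j_y=\lceil h(y)\rceil+2$ and the *mark* $\zeta_y=(y-b)|_A$.

Apply Berry–Esseen to the coordinates in $B$. Under $\mathbb P_b$, given the mark, each label has probability at most $C/\sqrt n$. Realize $Q$ as the support of a Poisson process of intensity $-\ln(1-p)\le2p$ per vertex. The intensity of the pair $(j,\zeta)$ is then at most $C\varepsilon ne^{-j}\,\mathbb P_b(\zeta)$.

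By adding labelled, marked points, we may assume equality for each of the finitely many possible labels. Given the labels, the marks are now independent. Their coordinates are independent, centered, bounded by $2$, and have variance in $[1/k,1]$.

*Labels.* Put $w_y=1+\max(-j_y,0)$. We claim that
$$\sum_y(j_y)_+^2\le\eta^2n,\qquad\sum_ye^{-2w_y^2}\le\eta^2n \tag{7}$$
except with probability $O(ne^{-n^{1/4}})$. Labels above $n^{1/4}$ occur only with probability of that order. Without them, each sum $S$ has terms at most $\sqrt n$ and mean $O(\varepsilon n)$. So $\mathbb Ee^{S/\sqrt n}\le e^{O(\varepsilon\sqrt n)}$, and Markov's inequality proves the claim. Condition on labels satisfying (7).

*Marks.* We use Mendelson's small-ball method [M]. Let
$$\mathcal T=\Big\{\beta:\|\beta\|_2=1,\ \sum_yw_y|\beta_y|\le\eta\sqrt n\Big\},\qquad W_i(\beta)=\sum_y\beta_y\zeta_y(i),$$
and $\psi(x)=\min(|x|,1)$. For unit $\beta$, the variable $W_i$ has variance at least $1/k$ and bounded fourth moment. By Paley–Zygmund, $\mathbb E\psi(W_i)\ge c_0>0$.

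Put $G_y=\sum_{i\in A}\xi_i\zeta_y(i)$, with fresh independent signs. Hoeffding's inequality gives $\mathbb E(|G_y|-4w_y\sqrt n)_+^2\le16ne^{-2w_y^2}$. For $\beta\in\mathcal T$,
$$\sum_y\beta_yG_y\le4\eta n+\Big(\sum_y(|G_y|-4w_y\sqrt n)_+^2\Big)^{1/2}.$$
By (7), the right side has mean at most $8\eta n$. Symmetrization and the contraction principle now give
$$\mathbb E\sup_{\beta\in\mathcal T}\sum_{i\in A}\big(\mathbb E\psi(W_i)-\psi(W_i)\big)\le16\eta n .$$
Changing the $i$-th coordinate of all marks changes this supremum by at most $1$. For small $\eta$, McDiarmid's inequality therefore shows that, with probability $1-e^{-cn}$,
$$\sum_{i\in A}|W_i(\beta)|\ge c_0|A|/2\qquad\text{for all }\beta\in\mathcal T. \tag{8}$$

*Conclusion.* Suppose that a convex combination $\sum\beta_yy$ of points of $Q\cap C_b$ is close to $b$. Then $\sum\beta_yh(y)\ge-1$, so $\sum\beta_yj_y\ge1$. By (7),
$$1\le\sum\beta_yw_y\le\sum\beta_y(j_y)_+\le\eta\sqrt n\,\|\beta\|_2 .$$
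Thus $\beta/\|\beta\|_2\in\mathcal T$, and (8) gives $\sum_i|W_i(\beta)|\ge c\sqrt n$. But closeness bounds this sum by $1/n$, a contradiction. ∎

**Lemma 11.** Suppose that each $|b_i|$ is either $1$ or at most $1-2/k$. Then $b$ lies in the convex hull of $\lceil Cn^{3/2}e^{I(b)}\rceil$ independent uniform vertices with probability at least $1-2^{-n}$.

*Proof.* We use a theorem of Hayakawa, Lyons and Oberhauser [HLO]. If a distribution on $\mathbb R^n$ gives mass at least $q$ to every closed halfspace containing $b$, then $\lceil3n/q\rceil$ independent samples contain $b$ in their convex hull with probability at least $1-2^{-n}$. So it suffices to prove, for uniform $y$ and every $v$, that
$$\mathbb P(\langle v,y-b\rangle\ge0)\ge ce^{-I(b)}/\sqrt n. \tag{9}$$

Requiring $y_i=b_i$ when $|b_i|=1$ costs exactly $e^{-I(b_i)}$, so we may delete those coordinates. If $\langle v,b\rangle\le0$, then (9) follows by symmetry. Otherwise, choose a positive multiple $\theta$ of $v$ with $\sum\theta_i\tanh\theta_i=\langle\theta,b\rangle$. Tilt to the product measure with means $\tanh\theta_i$. The probability in (9) equals
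$$e^{-I(b)+\sum_id_i}\;\mathbb E_\theta[e^{-W};\,W\ge0],$$
where $W=\sum_i\theta_i(y_i-\tanh\theta_i)$ and $d_i=I(b_i)-\theta_ib_i+\ln\cosh\theta_i\ge0$.

If $|\theta_i|\ge2k$, then $d_i\ge4-\ln2>2$. For each such $i$, require $y_i=\operatorname{sign}\theta_i$. This has tilted probability at least $1/2$, and it puts the $i$-th term of $W$ in $[0,1]$. The factor $e^{d_i}$ pays for both losses.

The remaining terms form a sum $W'$ of bounded independent centered variables. Its variance is $O(n)$, and $\mathbb EW'^4\le C(\mathbb EW'^2)^2$. If the variance exceeds a large constant, Berry–Esseen gives $\mathbb P_\theta(0\le W'\le C)\ge c/\sqrt n$. Otherwise, the fourth moment bound gives $\mathbb P_\theta(W'\ge0)\ge c$, and Chebyshev's inequality gives $\mathbb P_\theta(0\le W'\le C)\ge c/2$. This proves (9). ∎

## 5. The upper bound in Theorem 2

Write $s=s_k$, $M=M(s)$, $\Psi=\Psi_s$, and $N=tN_k$. By (1),
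$$N^{k+s}M^n=t^{k+s}n^{(3s+1)/2}. \tag{10}$$
For $\alpha\in\Delta$, define a law on $\{\pm1\}^k$ by $\nu_\alpha(\xi)=2^{-k}e^{-sI(\alpha\cdot\xi)}/\Psi(\alpha)$. For a family $\mathcal E$ of $k$-tuples of distinct vertices, the expected number contained in $Q$ is
$$N^k\Psi(\alpha)^n\,\mathbb E_{\nu_\alpha}\big[e^{sI(\alpha\cdot x)};\,x\in\mathcal E\big], \tag{11}$$
where $x$ has independent columns of law $\nu_\alpha$.

By Lemma 4, Proposition 8 and (1), we can fix an admissible $\sigma>s$ with $e^{(k+\sigma)c_k}M^*(\sigma)<1$. Then $N^{k+\sigma}M^*(\sigma)^n$ and $N^{k+\sigma}2^{-n}$ are exponentially small. Whp $|Q|>n+k$, and the conclusion of Lemma 3 holds with $r=\lfloor k+\sigma\rfloor$. Assume both.

Suppose that $\operatorname{conv}Q$ is not $k$-neighborly. By Carathéodory's theorem, and by padding $\alpha$ with zeros, there are distinct points $x_1,\dots,x_k,y_1,y_2,\dots$ of $Q$ with
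$$\alpha\cdot x=\sum_j\beta_jy_j,\qquad\alpha\in\Delta,\quad\beta_1\ge\beta_2\ge\dots>0,\quad\sum_j\beta_j=1. \tag{12}$$
By Lemma 3 there are more than $\sigma$ points $y_j$. Let $l\ge0$ be least such that
$$(\sigma-l)\beta_{l+1}\le\sum_{j>l}\beta_j .$$
Then $l\le\lceil\sigma\rceil-1$, so $m:=\sigma-l>0$.

In the union bounds below, we condition on a tuple lying in $Q$ and apply Section 4 to the rest of $Q$. This is valid because the rest is stochastically dominated by $Q$.

**Step 1: whp no relation has $l\ge1$.** Put
$$B=\sum_{j>l}\beta_j,\qquad z=(x,y_1,\dots,y_l),\qquad a=(\alpha,-\beta_1,\dots,-\beta_l)/B.$$
Then $a\cdot z$ is $m$-flat using points outside $z$. Minimality of $l$ gives $\beta_j/B>1/m$ for all $j\le l$. Hence $1/B\ge1+l/m=\sigma/m$, and $a$ satisfies (6). Lemma 3 gives $\|a\|_\infty\le1$.

Take an $n^{-2}$-net in $\ell_1$, of size $n^{O(1)}$, of the vectors in $[-1,1]^{k+l}$ satisfying (6). Let $a'$ be a net point approximating $a$, and let $b$ be $a'\cdot z$ truncated to $[-1,1]^n$. Then $b$ is close to an $m$-flat point. Since $\|a'\cdot z\|_\infty\le1+n^{-2}$, we have $I(b)\ge\sum_iJ((a'\cdot z)_i)-1$.

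By Lemma 9 and Proposition 8, the total probability over all $l,a',z$ is at most
$$C\sum_{l,a'}N^{k+l+m}\big(\mathbb Ee^{-mJ(a'\cdot\xi)}\big)^n\le n^{O(1)}N^{k+\sigma}M^*(\sigma)^n=o(1).$$

**Step 2: candidates.** We may now assume that $\alpha\cdot x$ in (12) is $\sigma$-flat using points outside $x$. Fix an $n^{-2}$-net $\mathcal N$ of $\Delta$ in $\ell_1$, of size $n^{O(1)}$. For $\alpha'\in\mathcal N$ and a $k$-tuple $x$ from $Q$, call $(\alpha',x)$ a *candidate* if
$$I(\alpha'\cdot x)\le\ln N+n^{1/5}.$$
By Lemma 9 and Proposition 7, the probability that $\alpha'\cdot x$ is close to such a flat point for some non-candidate is at most
$$n^{O(1)}N^{k+s}M^ne^{-(\sigma-s)n^{1/5}}=o(1).$$

By (10) and (11), the expected number of candidates is at most $n^{O(1)}e^{sn^{1/5}}$. This bound gains a factor $e^{-cn}$ for each of two kinds of candidates:

- those with $\|\alpha'-\bar\alpha\|_2>1/(4k)$, by Proposition 7;
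- those with fewer than $\kappa n$ columns equal to $(-1,1,\dots,1)$, where $\kappa=2^{-k-s-1}$. Here we use Chernoff's bound and the fact that every atom of $\nu_{\alpha'}$ is at least $2\kappa$.

So whp no candidate is of either kind.

**Step 3: candidates above the critical scale.** For every remaining candidate, all $\alpha'_i$ lie in $[3/(4k),5/(4k)]$. So $b=\alpha'\cdot x$ satisfies the first two hypotheses of Lemma 10. The subcube $C_b$ is the one spanned by $x$, and it contains every $y_j$ in (12).

Take $\varepsilon$ from Lemma 10, and put $L=\ln N-\ln(\varepsilon n^{3/2})$. The probability that a relation (12) is approximated by a remaining candidate with $I(b)\ge L$ is at most
$$n^{O(1)}\exp(sn^{1/5}-n^{1/4}/2)=o(1).$$

**Step 4: the main term.** It remains to consider tuples $x$ with $\min_{\alpha\in\Delta}I(\alpha\cdot x)<L$. Let $\alpha^*$ attain this minimum. The scalar function $I$ has modulus of continuity $O(u\log(1/u))$, so a net point approximating $\alpha^*$ is a candidate. By Step 2 we may assume that $\|\alpha^*-\bar\alpha\|_2\le1/(4k)+n^{-2}$.

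Let $\mathcal B\subset\Delta$ be the ball of radius $1/(2k)$ about $\bar\alpha$. On $\mathcal B$, the function $\alpha\mapsto I(\alpha\cdot x)$ has Hessian $O(n)$, and its gradient vanishes at $\alpha^*$. So $I(\alpha\cdot x)\le L+C$ for some $\alpha$ in the grid $\mathcal G=\mathcal B\cap(\bar\alpha+n^{-1/2}\mathbb Z^k)$.

Under $\nu_\alpha$, the variable $I(\alpha\cdot\xi)$ is bounded, and its variance is bounded below uniformly in $\alpha\in\mathcal B$. By Berry–Esseen, $I(\alpha\cdot x)$ lies in any given unit interval with probability $O(n^{-1/2})$. By (11), Proposition 7 and (10), the expected number of pairs $(\alpha,x)$ with $\alpha\in\mathcal G$ and $I(\alpha\cdot x)\le L+C$ is at most
$$CN^kM^n\frac{e^{sL}}{\sqrt n}\sum_{\alpha\in\mathcal G}e^{-cn\|\alpha-\bar\alpha\|_2^2}\le Ct^{k+s}.$$
This proves the upper bound. ∎

## 6. The lower bound in Theorem 2

Keep the notation $s,M$, and put $\nu=\nu_{\bar\alpha}$. Write $Q=Q_1\cup Q_2$, where $Q_1,Q_2$ are independent and have the same density, which lies in $[p/2,p]$. Let $L'=\ln N-\ln(Kn^{3/2})$, where $K$ is a large constant.

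Call a $k$-tuple $x$ *good* if:

- $L'-C_0\le I(\bar\alpha\cdot x)\le L'$, where $C_0$ is a large constant;
- each $\xi\in\{\pm1\}^k$ occurs as a column $n\nu(\xi)\pm n^{2/3}$ times.

For large $n$, good tuples have distinct entries. Goodness does not depend on their order. Let $X$ count the good $k$-sets in $Q_1$.

By (1), $\mathbb E_\nu I(\bar\xi)=c_k$. Also $L'=c_kn+O(\log n)$. So Berry–Esseen and Chernoff's bound give $\mathbb P_\nu(x\text{ is good})\ge c/\sqrt n$. By (10) and (11),
$$\mu:=\mathbb EX\ge ct^{k+s}.$$

Let $D_j$ be the relative entropy of a $j$-coordinate marginal of $\nu$ with respect to the uniform law. Sign symmetry gives $D_1=0$, and (1) gives $D_k=\Lambda(s)-sc_k=kc_k$. The sequence $D_j$ is convex, because $\nu$ is exchangeable and conditioning reduces entropy. Hence
$$D_j\le\frac{j-1}{k-1}\,kc_k<jc_k\qquad(1\le j<k).$$

Under $\nu^{\otimes n}$, each good tuple has probability $2^{-kn}e^{nD_k+o(n)}$. Each of its $j$-subtuples has marginal probability $2^{-jn}e^{nD_j+o(n)}$. So such a subtuple has at most $2^{(k-j)n}e^{n(D_j-D_k)+o(n)}$ good completions. The expected number of completions whose new points lie in $Q_1$ is at most
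$$e^{n(D_j-jc_k)+o(n)}=o(1).$$
Thus $\mathbb EX^2\le\mu^2+(1+o(1))\mu$, and $\mathbb P(X>0)\ge\mu/(1+\mu)-o(1)$.

Given $Q_1$ with $X>0$, fix a good set $S\subseteq Q_1$, and let $b$ be its barycenter. Then $b$ satisfies the hypothesis of Lemma 11, and $n^{3/2}e^{I(b)}\le N/K$. The set $Q_2$ is the support of a Poisson number of independent uniform vertices, with mean at least $N/2$. Whp it avoids $S$. For large $K$, Lemma 11 shows that whp $b\in\operatorname{conv}Q_2$. Then $\operatorname{conv}Q$ is not $k$-neighborly. ∎

## 7. Proof of Lemma 4

The function $\Lambda$ increases, while $\Lambda_*$ and $\chi$ decrease. So it suffices to show that $\chi(4)>0$ and to find $\sigma>4$ with
$$(k+\sigma)\Lambda'(\sigma)<\Lambda(\sigma)\le\Lambda_*(\sigma). \tag{13}$$
Then $4<s_k<\sigma$, and $s_k$ is admissible.

### The cases $3\le k\le9$

Here $M(s)=2^{-k}\sum_j\binom kje^{-sI(1-2j/k)}$ is a sum of at most five distinct exponentials. Direct evaluation gives the following rounded values.

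| $k$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $\chi(4)$ | .02 | .13 | .20 | .25 | .28 | .31 | .33 |
| $\sigma$ | 4.4 | 6.3 | 8.2 | 10 | 11.7 | 13.5 | 15.2 |
| $(k+\sigma)\Lambda'(\sigma)$ | .513 | .515 | .516 | .514 | .512 | .511 | .510 |
| $\Lambda(\sigma)$ | .517 | .518 | .520 | .519 | .515 | .515 | .513 |
| $\Lambda_*(\sigma)$ | .568 | .545 | .534 | .527 | .523 | .520 | .517 |

### The cases $k\ge10$

**Choice of $\sigma$.** Jensen's inequality and $I(t)\le t^2/2+t^4/5$ give $\Lambda(s)\le0.56s/k$. For a standard normal $G$, the inequality $\cos x\le e^{-x^2/2}$ on $|x|\le\pi/2$ gives
$$M(2k)\le\mathbb Ee^{-k\bar\xi^2}=\mathbb E\cos^k\big(\sqrt{2/k}\,G\big)\le3^{-1/2}+\mathbb P(|G|>3.5)<0.578 .$$
Thus $\Lambda(2k)>0.548>\Lambda_*(2k)$. Also $\Lambda(4)/(k+4)\le0.16/k<\Lambda(2k)/(3k)$, which forces $\chi(4)>0$.

Choose $\sigma\in(4,2k)$ with $\Lambda(\sigma)=\Lambda_*(\sigma)$. Put $r=k+\sigma$ and $z=k/(2\sigma)$. Since $\Lambda(\sigma)>1/2$, we have $1/4\le z\le0.56$ and $18.9\le r\le3k$.

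Let $\tilde I(y)=I(\sqrt y)=\sum_ja_jy^j$, and put $y_1=1/(r-0.32-z)\le1/18$. The series gives $2\tilde I(y_1)\le y_1/(1-0.18y_1)$, and hence
$$r\tilde I(y_1)\le\frac12+\frac1{4\sigma-2}<\Lambda(\sigma).$$
So (13) follows once we prove $\Lambda'(\sigma)\le\tilde I(y_1)$.

Let $B(t)=\mathbb P(\bar\xi=t)$, and let $D(y)$ be the divided difference $(\tilde I(y)-\tilde I(y_1))/(y-y_1)$. The required inequality is
$$\sum_tB(t)e^{-\sigma I(t)}D(t^2)\,(t^2-y_1)\le0. \tag{14}$$
We sum over the lattice $1+(2/k)\mathbb Z$, with the summand set to zero for $|t|>1$.

**Comparison with a Gaussian weight.** Put $\epsilon=1/k$. For consecutive lattice points $\tau\pm\epsilon$ in $[0,1]$,
$$\ln\frac{B(\tau-\epsilon)}{B(\tau+\epsilon)}=2\operatorname{artanh}\frac\tau{1+\epsilon}\ge2\tau(1-\epsilon)+\frac23(1-3\epsilon)\tau(\tau^2+\epsilon^2).$$
This says that $B(t)\exp((k-1)t^2/2+(k-3)t^4/12)$ is nonincreasing in $|t|$ on the lattice.

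We have $D\ge1/2$, and the coefficient of $y^i$ in $D$ is at most $a_{i+1}/(1-y_1)$. Therefore
$$\frac{D'}D\le2.12\sum_{i\ge1}ia_{i+1}y^{i-1}\le0.18+\frac y6+\sigma\sum_{i\ge3}ia_iy^{i-1}.$$
So $D(y)\exp(-\sigma\tilde I(y)+(\sigma-0.36)y/2+(\sigma-1)y^2/12)$ is nonincreasing on $[0,1]$.

Put
$$\rho=r-1.36,\qquad q=(r-4)t^4/12,\qquad w(t)=e^{-\rho t^2/2}(1-q+q^2/2).$$
The function $e^q(1-q+q^2/2)$ increases with $q$. Together, these three facts show that $B(t)e^{-\sigma I(t)}D(t^2)/w(t)$ is nonincreasing in $|t|$. Since $t^2-y_1$ changes sign only once as $|t|$ grows, (14) follows from
$$\sum_tw(t)(t^2-y_1)\le0. \tag{15}$$

**Evaluation.** Put $\eta=(r-4)/(12\rho^2)\le1/(12\rho)\le1/210$ and $h=2\sqrt\rho/k$. For $j=0,2$, let
$$S_j=\frac h{\sqrt{2\pi}}\sum_xx^je^{-x^2/2}(1-\eta x^4+\eta^2x^8/2),$$
where $x=\sqrt\rho\,t$ runs over a lattice of spacing $h$. Inequality (15) is equivalent to
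$$\rho(S_0-S_2)\ge(1.04-z)S_2. \tag{16}$$

We apply Poisson summation. The nonzero frequencies are multiples of $\Omega=2\pi/h$, and $\Omega^2=\pi^2k^2/\rho\ge\max(32.8,\rho)$. The Hermite polynomials of degree $j\le10$ have all their zeros in $(-5,5)$, so $|\mathrm{He}_j(u)|\le u^j$ for $u\ge5$. The nonzero frequencies thus contribute to each of $S_0,S_2$ at most
$$\frac2\rho\sum_{u=\Omega,2\Omega,\dots}(u^4+\eta u^8+\eta^2u^{12}/2)e^{-u^2/2}<\frac{0.004}\rho$$
in absolute value. Up to this error,
$$S_0=1-3\eta+\tfrac{105}2\eta^2,\qquad S_2=1-15\eta+\tfrac{945}2\eta^2 .$$
Consequently
$$\rho(S_0-S_2)\ge0.992-5.56/\rho,\qquad(1.04-z)S_2\le1.041-z.$$
Finally, $z\rho=k/2+z(k-1.36)\ge7.16$. So $z-5.56/\rho\ge0.22z\ge0.055$, which proves (16) and the lemma. ∎
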